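\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\res}[1]{{|_p}\!\restriction\!#1}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\av}{av}

\begin{document}
\title{The additive reducts of the integers with valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

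\begin{abstract}
Let $P$ be a set of primes, and write $x|_py$ for $v_p(x)\le v_p(y)$. We classify the reducts containing addition of every model of the theory of $(\Z,+,(|_p)_{p\in P})$. In the standard model they correspond to the subsets of $P$. In general they are generated by restrictions of the $|_p$ to annuli, and we determine when two sets of annuli give the same reduct. We also characterize the distal generalized valuations that give minimal expansions of $(\Z,+)$. There are continuum many such expansions, which disproves a conjecture of Clausen. These results come from one theorem: a set determined by a family of arithmetic progressions of finite width and breadth is determined by such a family that is definable from the set.
\end{abstract}
\maketitle

\section{Introduction}

Several natural expansions of $(\Z,+)$ have very few reducts that retain addition. Throughout, definability is with parameters, and interdefinable structures are identified. A structure is \emph{between} two others if it is an expansion of the first and a reduct of the second. A proper expansion of $(\Z,+)$ is \emph{minimal} if nothing lies strictly between it and $(\Z,+)$. Conant \cite{Co} showed that $(\Z,+,<)$ is minimal.

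For a set $P$ of primes let $\cZ_P=(\Z,+,0,1,(|_p)_{p\in P})$, and let $T_P$ be its theory. Alouf and d'Elb\'ee \cite{AD} proved quantifier elimination for $T_P$ and showed that its dp-rank is $|P|$. Using the theorem of Conant and Pillay \cite{CP} on stable expansions of finite dp-rank, they obtained the following.

\begin{fact}[{\cite[Corollary 1.12]{AD}}]\label{fact:AD}
For a single prime $p$, the structure $\cZ_{\{p\}}$ is minimal.
\end{fact}

They also gave a stable and an unstable intermediate structure in elementary extensions \cite[Propositions 6.1 and 6.2]{AD}. For elementary extensions of $(\Z,+,<)$, Alouf, Fornasiero and Kaplan \cite{AFK} later showed that no stable structure lies strictly between the group and the ordered group.

Our first results extend Fact~\ref{fact:AD} to all sets of primes and to all models.

\begin{thm}\label{thm:standard}
The map $Q\mapsto\cZ_Q$ is an isomorphism from the lattice of subsets of $P$ onto the lattice of structures between $(\Z,+)$ and $\cZ_P$.
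\end{thm}

Let $\cN\models T_P$ have universe $N$. Let $\Gamma_p=v_p(N\setminus\{0\})$, and for $\gamma\in\Gamma_p$ let $B_p(a,\gamma)=\{x:v_p(x-a)\ge\gamma\}$.

\begin{defn}
A \emph{$p$-annulus} is a set
\[A=A_p(U,\gamma,\delta)=\{x\in U:\gamma\le v_p(x)\le\delta\},\]
where $\gamma\in\Gamma_p$, $\gamma\le\delta\le\infty$, and $U$ is a finite intersection of balls $B_q(a_q,\gamma_q)$ for distinct primes $q\in P\setminus\{p\}$. We allow $U=N$. The \emph{relation of $A$} is the restriction $\res A$. The \emph{subgroups of $A$} are
\[H_\beta=(U-U)\cap B_p(0,\beta),\qquad \beta\in\Gamma_p,\ \gamma\le\beta\le\delta .\]
\end{defn}

\begin{thm}\label{thm:models}
The structures between $(N,+)$ and $\cN$ are exactly the expansions of $(N,+)$ by the relations of a set of annuli.
\end{thm}

The two examples of \cite{AD} are given by $A_p(N,\gamma,\gamma)$ and $A_p(N,0,\gamma)$. The next theorem completes the classification.

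\begin{thm}\label{thm:when}
Let $\cA$ be a set of annuli. The relation of $A=A_p(U,\gamma,\delta)$ is definable from $+$ and the relations of $\cA$ if and only if both of the following hold.
\begin{enumerate}
\item There are a finite $\cA_0\subseteq\cA$ and $m\ge1$ such that every subgroup $H$ of $A$ satisfies $mH\subseteq H'$ and $mH'\subseteq H$ for some $H'$ obtained by finite sums and intersections from $N$ and the subgroups of members of $\cA_0$.
\item If $\delta=\infty$, then a positive multiple of some element of $U$ lies in the group generated by the sets $U'$ with $A_p(U',\gamma',\infty)\in\cA$ for some $\gamma'$.
\end{enumerate}
\end{thm}

We turn to generalized valuations. Let $V=\{n_0,n_1,\dots\}$, where $n_0=1$ and each $d_i=n_{i+1}/n_i$ is an integer $\ge2$. Put $v(x)=\sup\{i:n_i\mid x\}$, and let $\cZ(V)$ be the expansion of $(\Z,+)$ by $v(x)\le v(y)$. Clausen \cite{Cl} proved that $\cZ(V)$ is dp-minimal, and that it is distal exactly when $(d_i)$ is bounded. He found non-minimal examples, and conjectured that in the distal case the $p$-adic valuations are essentially the only minimal ones.

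For $B\subseteq\Q_{>0}$, let $\langle B\rangle$ be the least collection of subsets of $\Q_{>0}$ that contains the finite sets and the \emph{dilates} $qB$ ($q\in\Q_{>0}$), and is closed under union and set difference.

\begin{thm}\label{thm:minimal}
Suppose $(d_i)$ is bounded. Then $\cZ(V)$ is minimal if and only if $V\in\langle B\rangle$ for every infinite $B\in\langle V\rangle$.
\end{thm}

\begin{cor}\label{cor:examples}
For $r\ge2$, the structure $\cZ(\{r^i:i\in\N\})$ is minimal if and only if $r$ is not a perfect power. For irrational $\theta\in(0,1)$, let $V_\theta=\{2^i3^{\lfloor i\theta\rfloor}:i\in\N\}$. The structures $\cZ(V_\theta)$ are distal, minimal and pairwise distinct, and none of them defines a $p$-adic valuation.
\end{cor}

So Clausen's conjecture is false.

All of this rests on a theorem about a much larger class of structures. A \emph{progression} is a set $C=a+\lambda\Z$ with $\lambda\in\N$, and $\|C\|=\lambda$ is its \emph{modulus}. Points are progressions of modulus $0$. A family of sets is \emph{definable} if it consists of the fibres of a definable set over a definable index set.

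\begin{defn}
\begin{enumerate}
\item A \emph{lattice of moduli} is a set $\Lambda\subseteq\N$ containing $0,1$ and closed under $\gcd$ and $\lcm$. It has \emph{breadth} $\le d$ if every finite gcd or lcm of its elements equals that of at most $d$ of them.
\item A family $\cC$ of progressions has \emph{width} $\le k$ if, for every $\lambda\in\N$, the members whose modulus is a multiple of $\lambda$ are covered by $k$ classes modulo $\lambda$. It is \emph{narrow} if it has finite width and its moduli lie in a lattice of finite breadth.
\item A set $X\subseteq\Z^n$ is \emph{determined} by $\cC$ and integer linear forms $\ell_1,\dots,\ell_s$ if the truth of $x\in X$ depends only on $\{(j,C):\ell_j(x)\in C\in\cC\}$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:narrow}
Suppose $X\subseteq\Z^n$ is determined by a narrow family. Then every set definable in $(\Z,+,X)$ is determined by a narrow family. Moreover, $X$ is determined by a narrow family that is definable in $(\Z,+,X)$.
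\end{thm}

Thus every structure between $(\Z,+)$ and $(\Z,+,X)$ is generated by narrow families of progressions and relations on the partitions they induce. The theorem covers arbitrary relations among finitely many values $v_p(x-\alpha)$ with $\alpha\in\Z_p$, even for different primes. It also covers every NIP expansion of $(\Z,+)$ by generalized valuations. Neither finiteness condition can be dropped (Remark~\ref{rem:scope}).

The statement was suggested by Muzychuk's description of rational Schur rings over finite cyclic groups by lattices of subgroups \cite{Mu}. The proof recovers the progressions by sampling $X$ at affine combinations of points. It treats all arities at once and uses no stability theory.

\section{Basic properties of narrow families}

We order $\N$ by divisibility, with $0$ on top. This lattice is distributive. An infinite gcd is attained on a finite subset, and an infinite lcm is so attained or is $0$. Put $\Lambda[m]=\{e\lambda:e\mid m,\ \lambda\in\Lambda\}$.

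\begin{lem}\label{lem:lattice}
Let $\Lambda$ have breadth $\le d$.
\begin{enumerate}
\item For $m\ge1$, the set $\Lambda[m]$ is a lattice of breadth $\le d+m$.
\item For $b\in\N$, the set $\{\lambda\in\Lambda:\lambda\nmid b\}$ has at most $d$ minimal elements.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The relation $\lambda\mid\mu\mid m\lambda$ is preserved by gcd and lcm. To compute a gcd or lcm of numbers $e_i\lambda_i$, keep $d$ indices that suffice for the $\lambda_i$, and one more for each prime dividing $m$.

(2) Let $\pi_0,\dots,\pi_d$ be distinct minimal elements. By breadth we may assume $\pi_0\mid\lcm_{i>0}\pi_i$. By minimality each $\gcd(\pi_0,\pi_i)$ with $i>0$ divides $b$. Their lcm is $\pi_0$, a contradiction.
\end{proof}

For $c\ge1$, let $\cC^{(c)}$ consist of the progressions $D$ for which some $C\in\cC$ satisfies $c(D-C)\subseteq\|D\|\Z$. In particular, it contains every $D$ that meets some $C\in\cC$ with $\|D\|$ dividing $c\|C\|$.

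\begin{lem}\label{lem:width}
Let $\cC$ have width $\le k$. Then $\{C-C':C,C'\in\cC\}$ has width $\le k^2$, and $\cC^{(c)}$ has width $\le ck$. For integers $a$ and $e\ne0$, the family $\{eC+a:C\in\cC\}$ has the same width as $\cC$.
\end{lem}
\begin{proof}
If $\lambda$ divides $\|C-C'\|$, it divides both moduli. This gives the first bound. Suppose $C$ witnesses $D\in\cC^{(c)}$ and $\lambda$ divides $\|D\|$. Then $C\cup D$ lies in one class modulo $\lambda/\gcd(\lambda,c)$. At most $k$ classes arise in this way, and each splits into at most $c$ classes modulo $\lambda$. For the last assertion, apply the definition with $\lambda/\gcd(\lambda,e)$ in one direction and $|e|\lambda$ in the other.
\end{proof}

Call $\cC$ a \emph{system over $\Lambda$} if its moduli lie in $\Lambda$ and it is closed under $C\mapsto C+\lambda\Z$ for $\lambda\in\Lambda$. Closing a family under this operation stays inside $\cC^{(1)}$, so it does not increase the width. For any family put
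\[\mu(a)=\mu_\cC(a)=\lcm\{\|C\|:a\in C\in\cC\}.\]
The \emph{cell} $[a]$ is the set of integers lying in exactly the same members of $\cC$ as $a$.

\begin{lem}\label{lem:cells}
Let $\cC$ be a system of width $\le k$ over a lattice $\Lambda$ of breadth $\le d$.
\begin{enumerate}
\item The family $\{a+\mu(a)\Z:a\in\Z\}$ has width $\le dk+k^d$.
\item The cell $[a]$ is $a+\mu(a)\Z$ with at most $dk$ members of $\cC$ removed.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose $a_1,\dots,a_q$ are distinct and $\mu(a_i)=0$. Put $b=\prod_{i<j}|a_i-a_j|$. Each $a_i$ lies in a member whose modulus is a multiple of a minimal $\pi\in\Lambda$ not dividing $b$. The $a_i$ are distinct modulo each such $\pi$, so $q\le dk$.

Now fix $\lambda$ and consider the $a$ with $\lambda\mid\mu(a)\ne0$. Let $\nu\in\Lambda$ be the gcd of these $\mu(a)$. It is a multiple of $\lambda$, and is the lcm of at most $d$ join-irreducible elements $\pi$ of $\Lambda$. By distributivity, for each of our $a$, each $\pi$ divides the modulus of some member containing $a$. So these $a$ have at most $k$ residues modulo each $\pi$, and at most $k^d$ modulo $\nu$.

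(2) Remove the members whose modulus is minimal among the elements of $\Lambda$ not dividing $\mu(a)$. There are at most $dk$, and none contains $a$. If $C\in\cC$ meets $a+\mu(a)\Z$ but omits $a$, then $\|C\|\nmid\mu(a)$. So $C$ is contained in a removed member $C+\pi\Z$.
\end{proof}

Given also forms $\ell_1,\dots,\ell_s$ on $\Z^n$, put
\[[x]=\{y:\ell_j(y)\in[\ell_j(x)]\text{ for all }j\},\qquad
K_\cC(x)=\{u:\mu(\ell_j(x))\mid\ell_j(u)\text{ for all }j\}.\]

\begin{lem}\label{lem:diff}
For $\cC$ as in Lemma~\ref{lem:cells}, there is $c\ge1$, depending only on $s,d,k$, such that $cK_\cC(x)\subseteq[x]-[x]$ for all $x$.
\end{lem}
\begin{proof}
Let $q=sdk$, $m=(2q+1)!$ and $u\in K_\cC(x)$. The set $Y=\{t\in\Z:x+tu\in[x]\}$ contains $0$ and is the complement of at most $q$ progressions. By pigeonhole, there is $i\in\{0,\dots,q\}$ such that each of their moduli either divides $m^i$ or does not divide $m^{i+1}$. Progressions of the first kind miss $m^i\Z$. Each of the others contains at most one of any $2q+1$ consecutive multiples of $m^i$. Hence for every $w\in m^i\Z$ there is $t$ with $t,t+w\in Y$. Take $c=m^q$.
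\end{proof}

\section{Quantifier elimination}

To pass to elementary extensions we need uniform statements. Data $(\cC;\ell_1,\dots,\ell_s)$ on $\Z^n$ have \emph{complexity $\le c$ over $\Lambda$} if the moduli of $\cC$ lie in $\Lambda[c!]$ and $c$ bounds $n$, $s$, the absolute values of the coefficients, the width of $\cC$ and the breadth of $\Lambda$. We use the same words for any set these data determine. In this section and the next, \emph{bounded} means bounded in terms of $c$ alone. Passing to the generated system over $\Lambda[c!]$ does not increase complexity.

The following is a version, for narrow families, of the quantifier eliminations in \cite{AD,Cl}.

\begin{prop}\label{prop:QE}
Let $Y$ be defined by a formula $\varphi$, with parameters, from $+$ and sets of complexity $\le c$ over $\Lambda$. Then the complexity of $Y$ over $\Lambda$ is bounded in terms of $c$ and $\varphi$. The data for $Y$ can be chosen to depend only on $\varphi$, the parameters and the data for the given sets.
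\end{prop}
\begin{proof}
Points and the graph of $+$ have bounded complexity. For Boolean combinations, take the union of the data. It remains to project a set along its last variable $y$.

Put $e=c!$. If $y$ has coefficient $e'\ne0$ in a form $\ell$, then $\ell\in C$ is equivalent to $(e/e')\ell\in(e/e')C$. Rename $ey$ as $y$, and add the form $y$ and the progression $e\Z$ to the data. By Lemmas~\ref{lem:lattice} and~\ref{lem:width}, we may thus assume that $\cC$ is a system and that the forms involving $y$ are $y-\ell_j(x)$. Let $\overline\cC=\cC\cup\{a+\mu(a)\Z:a\in\Z\}$. The new family consists of $\cC$ and the differences of members of $\overline\cC$. The new forms are the old ones without $y$ and the $\ell_i-\ell_j$. These data have bounded complexity.

Suppose $x$ and $x'$ are not distinguished by the new data, and put $a_j=\ell_j(x)$, $a'_j=\ell_j(x')$. For $C,C'\in\overline\cC$,
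\[(a_i+C)\cap(a_j+C')\ne\emptyset\iff a_i-a_j\in C'-C\iff(a'_i+C)\cap(a'_j+C')\ne\emptyset.\]
Given $y$, we must find $y'\in W'=\bigcap_j(a'_j+[y-a_j])$. If some $\mu(y-a_j)=0$, then $\{y-a_j\}\in\overline\cC$, and $y'=a'_j+y-a_j$ works.

Otherwise, by Lemma~\ref{lem:cells}(2), the set $W=\bigcap_j(a_j+[y-a_j])$ is a nonempty periodic set with finitely many points removed. So it has positive density. Finitely many progressions have a common point if they meet pairwise, and their moduli then determine the density of the intersection. By the display and inclusion--exclusion, $W'$ has the same density as $W$. Hence $W'\ne\emptyset$.
\end{proof}

\begin{lem}\label{lem:subgroup}
For each $c$ there is a formula which, for every nonempty $D\subseteq\Z$ of complexity $\le c$ over any $\Lambda$, defines in $(\Z,+,D)$ a subgroup $G(D)$ with the following properties.
\begin{enumerate}
\item $G(D)$ is contained in the group generated by $D-D$.
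\item $D$ meets boundedly many cosets of $G(D)$.
\item $\|G(D)\|\in\Lambda[c']$ for a bounded $c'$.
\end{enumerate}
\end{lem}
\begin{proof}
By rescaling as above, $D'=c!D$ is a union of cells of a system of bounded complexity, over a lattice of bounded breadth $d$. Let $\nu=\gcd\{\mu(a):a\in D'\}$. This gcd is attained on at most $d$ terms. By Lemma~\ref{lem:diff}, the $d$-fold sumset $E$ of $D'-D'$ contains $h\Z$, where $h=c_1\nu$ for a bounded $c_1\ge1$. By Lemma~\ref{lem:cells}(1), $D'$ meets boundedly many classes modulo $\nu$. Hence so does $D$, and $E$ meets at most $q$ classes modulo $h$, where $q$ depends only on $c$.

Let $E'=\{u:u,2u,\dots,qu\in E\}$. Pigeonhole gives
\[h\Z\subseteq E'\subseteq\{u:h\mid q!u\}.\]
The group on the left has index at most $q!$ in the group on the right. So the $(q!+1)$-fold sumset $G_0$ of $E'$ is a group between them. Take $G(D)=q!G_0$, which lies between $q!h\Z$ and $h\Z$.
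\end{proof}

If $D$ is itself a subgroup, then $G(D)$ has bounded index in $D$. This gives:

\begin{cor}\label{cor:subgroups}
If $h\Z$, with $h\in\N$, has complexity $\le c$ over $\Lambda$, then $h=q\lambda$ for some $\lambda\in\Lambda$ and some $q\in\Q_{>0}$ with bounded numerator and denominator.
\end{cor}

\begin{lem}\label{lem:image}
Let $(\cC;\ell_1,\dots,\ell_s)$ have complexity $\le c$, and let $\ell$ be a form with bounded coefficients. Then $\{\ell(x+K_\cC(x)):x\in\Z^n\}$ has bounded width.
\end{lem}
\begin{proof}
We may assume that $\cC$ is a system, since this only shrinks $K_\cC(x)$. All the cosets $x+K_\cC(x)$ are determined by $(\overline\cC;\ell_1,\dots,\ell_s)$. By Proposition~\ref{prop:QE} and rescaling, there are a bounded $e\ge1$ and a single system $\cC'$ of bounded complexity such that each $E_x=e\ell(x+K_\cC(x))$ is a union of $\cC'$-cells. For $a\in E_x$, Lemma~\ref{lem:diff} shows that $\|E_x\|$ divides $c_1\mu_{\cC'}(a)$, with $c_1$ fixed and bounded. Apply Lemmas~\ref{lem:cells}(1) and~\ref{lem:width}.
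\end{proof}

\section{Intermediate structures are generated by progressions}

\subsection{Preliminaries}
Let $X\subseteq\Z^n$ be determined by data $(\cC;\ell_1,\dots,\ell_s)$ of complexity $\le c$, and let $f$ be its characteristic function. Replacing $\Lambda$ by $\Lambda[c!]$, assume that $\cC$ is a system of width $\le k$ over a lattice $\Lambda$ of breadth $\le d$, where $k,d$ depend only on $c$. Fix
\[r=sd+1,\qquad M=5sdk(2r+1),\qquad m=M!,\qquad \eta=2sdk/M.\]
Thus $(2r+1)\eta<1/2$. Let $\cC^+$ consist of the members of $\cC^{(m)}$ with modulus in $\Lambda$. It is a system of bounded width.

For $\bar x=(x_1,\dots,x_{2r})\in(\Z^n)^{2r}$ and $t=(t_2,\dots,t_{2r})\in\{1,\dots,M\}^{2r-1}$, put
\[z_t(\bar x)=x_1+\sum_{i=2}^{2r}t_i(x_i-x_1),\qquad
\av(\bar x)=M^{1-2r}\sum_tf(z_t(\bar x)).\]
The function $\av$ takes finitely many values, and its fibres are definable in $(\Z,+,X)$. Call $\lambda\in\Lambda$ \emph{$j$-relevant} for $\bar x$ if $\lambda\mid m\ell_j(x_i-x_{i'})$ and $\ell_j(x_i)+\lambda\Z\in\cC^+$ for all $i,i'$.

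\begin{lem}\label{lem:compare}
Suppose that, for every $j$ and every $\lambda$ that is $j$-relevant for $\bar x$ or for $\bar y$, we have $\ell_j(x_i)\equiv\ell_j(y_i)\pmod\lambda$ for all $i$. Then $|\av(\bar x)-\av(\bar y)|\le\eta$.
\end{lem}
\begin{proof}
Put $b_j=m\gcd_i\ell_j(x_i-x_1)$. Call $t$ \emph{bad} for $\bar x$ if some $\ell_j(z_t(\bar x))$ lies in a member of $\cC$ whose modulus does not divide $b_j$. Since $\cC$ is a system, we may take this modulus to be a minimal $\pi\in\Lambda$ not dividing $b_j$. For each $j$ this leaves at most $dk$ members to consider. Given $\pi$, choose $i$ with $\pi\nmid m\ell_j(x_i-x_1)$. As $t_i$ runs over $1,\dots,M$ with the other coordinates fixed, the values $\ell_j(z_t(\bar x))$ are distinct modulo $\pi$. So the proportion of bad $t$ is at most $sdk/M=\eta/2$.

Suppose $t$ is bad for neither tuple, and $\ell_j(z_t(\bar x))\in C\in\cC$. Then $\|C\|$ divides $b_j$, and hence each $m\ell_j(x_i-z_t(\bar x))$. So $\|C\|$ is $j$-relevant for $\bar x$, and the hypothesis gives $\ell_j(z_t(\bar y))\in C$. The same holds with $\bar x,\bar y$ exchanged. Therefore $f(z_t(\bar x))=f(z_t(\bar y))$.
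\end{proof}

\subsection{Proof of the theorem}
We prove a uniform statement. Its second part is needed in Section~\ref{sec:models}.

\begin{prop}\label{prop:uniform}
There are a family $\cD$ of progressions, definable in $(\Z,+,X)$, and a list $\tau_1,\dots,\tau_J$ of positive integers such that:
\begin{enumerate}
\item $(\cD;\ell_1,\dots,\ell_s)$ has bounded complexity and determines $X$;
\item for all $x\in\Z^n$ and $u\in K_\cD(x)$, we have $f(x+\tau_iu)=f(x)$ for more than half of the indices $i$.
\end{enumerate}
The formula defining $\cD$ and the list depend only on $c$ and the forms.
\end{prop}
\begin{proof}
Let $D(x)$ be the set of $x'\in\Z^n$ such that replacing one entry $x$ by $x'$, in any position of any $2r$-tuple, changes $\av$ by at most $\eta$. This set is uniformly definable. By Lemma~\ref{lem:compare} it contains the $\cC^+$-cell of $x$. By Proposition~\ref{prop:QE} the sets $\ell_j(D(x))$ have bounded complexity, so we can define
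\[H_j(x)=m\,G(\ell_j(D(x))),\qquad \cD=\{\ell_j(x)+H_j(x):x\in\Z^n,\ j\le s\}.\]

We first bound the complexity of $\cD$. Its moduli are controlled by Lemma~\ref{lem:subgroup}(3). By Lemma~\ref{lem:diff}, $c_1K_{\cC^+}(x)\subseteq D(x)-D(x)$ for a bounded $c_1$. Hence the group $c_1\ell_j(K_{\cC^+}(x))$ meets boundedly many cosets of $H_j(x)$. It follows that
\[c_2\,\ell_j(K_{\cC^+}(x))\subseteq H_j(x)\]
for a bounded $c_2\ge1$ independent of $x$. By Lemmas~\ref{lem:image} and~\ref{lem:width}, $\cD$ has bounded width.

Write $x^r$ for $r$ copies of $x$.

\begin{claim}
If $\ell_j(y-x)\in H_j(x)$ for all $j$, then $\av(x^r,y^r)$ and $\av(y^r,x^r)$ both differ from $f(x)$ by less than $1/2$.
\end{claim}

For $a\in\Z$ let $\nu(a)$ be the largest element of $\Lambda$ dividing $a$. For each $j$, the gcd of the numbers $\nu(m\ell_j(w-x))$, $w\in D(x)$, is attained on at most $d$ points. Let $\bar w\in D(x)^r$ list $x$ and all these points. Suppose $\lambda$ is $j$-relevant for a tuple containing $\bar w$. Then $\lambda$ divides this gcd, so it divides $m\ell_j(w-x)$ for every $w\in D(x)$. By Lemma~\ref{lem:subgroup}(1), $H_j(x)\subseteq\lambda\Z$, and so $\ell_j(x)\equiv\ell_j(y)\pmod\lambda$. Lemma~\ref{lem:compare} now gives
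\[|\av(\bar w,x^r)-\av(\bar w,y^r)|\le\eta.\]
Replacing the entries of $\bar w$ by $x$, one at a time, changes each of these averages by at most $r\eta$. Since $\av(x^r,x^r)=f(x)$, we get $|f(x)-\av(x^r,y^r)|\le(2r+1)\eta<1/2$. The same argument with the two blocks exchanged finishes the claim.

If $x$ and $y$ are not distinguished by $\cD$ and the forms, then $\ell_j(y-x)\in H_j(x)\cap H_j(y)$ for all $j$. So $\av(x^r,y^r)$ is at distance less than $1/2$ from both $f(x)$ and $f(y)$, and these are equal. This proves (1).

For (2), let the $\tau_i$ list the sums $t_{r+1}+\dots+t_{2r}$, one for each $t$. If $u\in K_\cD(x)$ then $\ell_j(u)\in H_j(x)$ for all $j$. Apply the claim to $y=x+u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
Combine Propositions~\ref{prop:QE} and~\ref{prop:uniform}.
\end{proof}

A family of finite width with finitely many moduli is finite. Hence:

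\begin{cor}\label{cor:infinite}
If $X$ is determined by a narrow family and is not definable in $(\Z,+)$, then $(\Z,+,X)$ defines an infinite family of subgroups of $\Z$.
\end{cor}

\begin{rem}\label{rem:scope}
(1) The set $\N$ is determined by the progressions through $0$ or $1$, which have width $2$. It is also determined by the classes modulo powers of $2$, whose moduli form a chain. But $(\Z,+,<)$ defines no infinite family of subgroups, by quantifier elimination. So both finite breadth and finite width are needed.

(2) Suppose the expansion of $(\Z,+)$ by the valuations of $V_1,\dots,V_q$ is NIP. The groups $\gcd(a_1,\dots,a_q)\Z$ with $a_i\in V_i\cup\{0\}$ form a definable family. The finite lcms of their moduli form the lattice generated by the $V_i$. By the Baldwin--Saxl lemma \cite[Theorem 2.13]{Si}, there is $d$ such that each finite intersection of these groups is an intersection of at most $d$ of them. So irredundant lcms in the lattice have at most $d$ terms. The same holds for gcds: if $\gcd_ib_i$ is irredundant, so is $\lcm_i\gcd_{j\ne i}b_j$. Thus the lattice has finite breadth, and Theorem~\ref{thm:narrow} applies to every definable set.
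\end{rem}

\section{Intermediate structures in arbitrary models}\label{sec:models}

Fix $\cN\models T_P$, with $P\ne\emptyset$, and a structure $\cR$ between $(N,+)$ and $\cN$. We freely use the Chinese remainder theorem, which transfers from $\Z$, and the following.

\begin{fact}[{\cite[Sections 2 and 3]{AD}}]\label{fact:QE}
$T_P$ eliminates quantifiers in the language with $+,-,0,1$, the congruences and the $|_p$. It also does so when each $|_p$ is replaced by the map $v_p$ to its own sort $(\Gamma_p\cup\{\infty\},<,0,\mathrm{succ},\infty)$. It is axiomatized by $\operatorname{Th}(\Z,+,0,1)$ and axioms that each involve only one valuation. The only one of the latter that mentions $1$ is $v_p(p)=1$.
\end{fact}

\subsection{Preliminaries}
Call an annulus \emph{visible} if its relation is definable in $\cR$. Let $\cR_0$ be the expansion of $(N,+)$ by the relations of all visible annuli. Then $\cR$ and $\cR_0$ have the same visible annuli, so the next lemma applies to either structure.

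\begin{lem}\label{lem:visible}
Let $A=A_p(U,\gamma,\delta)$.
\begin{enumerate}
\item $A$ is visible if and only if $\{U\cap B_p(0,\beta):\beta\in\Gamma_p,\ \gamma\le\beta\le\delta\}$ is definable in $\cR$.
\item If $A$ is visible, so is $A_p(U+a,\gamma,\delta')$ for all $a\in N$, $c\in\N$ and $\delta'\in\Gamma_p$ with $\gamma\le\delta'\le\delta+c$.
\item Let $Y$ be a finite union of visible $p$-annuli and of $\cR$-definable sets on which $v_p$ is constant. Then $\res Y$ is definable in $\cR$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The relation of $A$ defines the family of sets $\Sigma_\beta=\{x\in U:v_p(x)=\beta\}$. The set $\Sigma_\beta-\Sigma_\beta$ is $H_\beta$ if $p>2$, and $2H_\beta$ if $p=2$. Also $U\cap B_p(0,\beta)=\Sigma_\beta+H_\beta$. Conversely, suppose the family is definable. Then $A$ is its largest member, with a coset of $pH_\delta$ removed if $\delta<\infty$. On $A$, we have $x|_py$ exactly when every member containing $x$ contains $y$.

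(2) Since $H_{\beta+1}=pH_\beta$, the groups $H_\beta$ with $\gamma\le\beta\le\delta'$ form a definable family. Choose $b\in U+a$ with $v_p(b)\ge\delta'$. Then $(U+a)\cap B_p(0,\beta)=b+H_\beta$, and (1) applies.

(3) It suffices to compare two pieces. By (1), the comparison of $v_p$ on a visible annulus with a fixed value is definable. This handles the constant pieces and the point $0$. Let $A,A'$ be visible, with subgroups $H_\beta,H'_\beta$. For nonzero $x\in A$ and $y\in A'$,
\[x|_py\iff v_p(y)\ge\gamma\ \text{ and }\ H'_{v_p(y)}\cap H_\gamma\subseteq H_{v_p(x)}.\qedhere\]
\end{proof}

Fix a finite nonempty $S\subseteq P$. For finite $F\subseteq N$, an \emph{$F$-ball} is a set $\bigcap_{p\in S}B_p(a_p,\beta_p)$ with all $a_p\in F$. A \emph{box} is the family obtained by fixing the $a_p$ and letting each $\beta_p\in\Gamma_p$ range over an interval $\gamma_p\le\beta_p\le\delta_p$, where $\delta_p=\infty$ is allowed. For a box put $U_p=\bigcap_{q\in S\setminus\{p\}}B_q(a_q,\gamma_q)$.

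\begin{lem}\label{lem:boxes}
Let $\cB$ be an $\cR$-definable family of $F$-balls. Then $\cB$ is a finite union of boxes. For every box contained in $\cB$, the annuli $A_p(U_p-a_p,\gamma_p,\delta_p)$ are visible. Consequently $\cB$ is definable in $\cR_0$.
\end{lem}
\begin{proof}
By Fact~\ref{fact:QE}, a definable subset of $\prod_{p\in S}\Gamma_p$ is a finite union of products of intervals. Applying this for each tuple of centres gives the first assertion.

Take a box in $\cB$, with largest member $B$, and fix $p$. Consider the $B'\in\cB$ such that $B'\subseteq B$ and $B'-B'\not\subseteq q(B-B)$ for all $q\in S\setminus\{p\}$. They form a definable family, and each is of the form $U_p\cap B_p(a,\beta)$ with $a\in F$ and $\beta\ge\gamma_p$. If $\delta_p<\infty$, keep those containing $U_p\cap B_p(a_p,\delta_p)$. If $\delta_p=\infty$, choose $\beta^*\ge\gamma_p$ greater than $v_p(a-a_p)$ for all $a\in F\setminus\{a_p\}$, and keep those meeting $U_p\cap B_p(a_p,\beta^*)$. In both cases what remains is
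\[\{U_p\cap B_p(a_p,\beta):\beta\in\Gamma_p,\ \gamma_p\le\beta\le\delta_p\}.\]
By Lemma~\ref{lem:visible}(1) the annulus is visible, and this family is $\cR_0$-definable. The box consists of the intersections of one such set for each $p$.
\end{proof}

Call a family of cosets of subgroups of $N$ \emph{thin} if it is definable from $+$ and $(|_p)_{p\in S}$ and, for some $k\in\N$, contains at most $k$ cosets of any one subgroup.

\begin{lem}\label{lem:centres}
If $\cD$ is thin, there are integers $e,c\ge1$ and a finite $F\subseteq N$ such that for every $C=u+H\in\cD$ the set
\[\widetilde C=eu+\{w:cw\in H\}\]
is an $F$-ball if $H\ne0$, and a point of $F$ if $H=0$.
\end{lem}
\begin{proof}
Let $\Lambda_S$ consist of $0$ and the products of powers of primes in $S$. It has breadth $|S|$. By Proposition~\ref{prop:QE} and Corollary~\ref{cor:subgroups}, transferred to $\cN$, each nonzero $H$ that occurs is $e'\bigcap_{p\in S}B_p(0,\gamma_p)$, where $e'$ is prime to $S$ and comes from a finite set. For each $e'$, apply Fact~\ref{fact:QE} to the condition $u+H\in\cD$ on $(u,(\gamma_p)_p)$. We obtain $e,m\ge1$ and a finite nonempty $F$ such that these conditions depend on $u$ only through its class modulo $m$ and the values $v_p(eu-a)$, for $p\in S$ and $a\in F$. Add to $F$ the finitely many $eu$ with $\{u\}\in\cD$.

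Suppose $u+H\in\cD$ and $eu\notin F$. Fix $p\in S$, and put $\beta=\max_{a\in F}v_p(eu-a)$. Choose $w\in mN$ with $v_p(w)=\beta+1+v_p(m)$ and with $v_q(w)>v_q(eu-a)$ for all other $q\in S$ and all $a\in F$. Then $u+iw+H\in\cD$ for every integer $i$. By thinness $k!w\in H$, so $\gamma_p\le\beta+1+v_p(mk!)$.

Let $c$ be a common multiple of all the $e'$ and $mk!\prod_{p\in S}p$. Then $\widetilde C$ is an intersection of balls around $eu$, one for each $p\in S$, and each of them meets $F$. This also holds when $H\ne0$ and $eu\in F$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Let $X\subseteq N^n$ be definable in $\cR$. We show that it is definable in $\cR_0$. By Fact~\ref{fact:QE}, there are a finite $S$ and affine forms $L_j=\ell_j+b_j$ $(j\le s)$ such that $X$ is a Boolean combination of conditions $L_i|_pL_j$ with $p\in S$, and of congruences and equations in the $L_j$. In $\Z$, for all values of the $b_j$, the same formula defines a set of bounded complexity over $\Lambda_S$, with forms $\ell_j$. So Proposition~\ref{prop:uniform} transfers. It gives a thin $\cR$-definable family $\cD$ and positive integers $\tau_1,\dots,\tau_J$ with this property: if $\ell_j(u)\in C-C$ whenever $\ell_j(x)\in C\in\cD$, then
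\begin{equation}\label{eq:majority}
x\in X\iff x+\tau_iu\in X\text{ for more than half of the }i.\tag{$*$}
\end{equation}
The plan is to find an $\cR_0$-definable set $Z$ on which $\cR_0$ can test membership in $X$, and to move every $x$ into $Z$ using \eqref{eq:majority}.

\emph{Step 1: the permitted moves.} Apply Lemma~\ref{lem:centres} to $\cD$, and put $\cB=\{\widetilde C:C\in\cD\}$. Apart from finitely many points, this is an $\cR$-definable family of $F$-balls. So it is $\cR_0$-definable by Lemma~\ref{lem:boxes}. Hence the groups
\[K(x)=ce\,\{u\in N^n:e\ell_j(u)\in B-B\text{ whenever }e\ell_j(x)\in B\in\cB\}\]
are $\cR_0$-definable uniformly in $x$. Since $eC\subseteq\widetilde C$, \eqref{eq:majority} holds for all $u\in K(x)$.

The family $\cE=\{L_j(x+K(x)):x\in N^n,\ j\le s\}$ is thin. Indeed, in $\Z$ any family of $F$-balls and points of $F$ has width at most $|F|^{|S|}$. Lemma~\ref{lem:image}, for the forms $e\ell_j$, and Lemma~\ref{lem:width} then bound the width of the corresponding $\cE$ independently of the parameters. The resulting bound on the number of cosets of a subgroup transfers to $\cN$.

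\emph{Step 2: shallow points.} For $E\in\cE$ let $\alpha_p(E)$ be the least value of $v_p$ on $E-E$. Fix $c_1\in\N$ with $2^{c_1}>sJ|S|\max_i\tau_i$. Call $y\in E$ \emph{shallow in $E$} if $v_p(y)\le\alpha_p(E)+c_1$ for all $p\in S$. This holds automatically if $E$ is a point.

For every $x$ there is $u\in K(x)$ such that each $L_j(x+\tau_iu)$ is shallow in $L_j(x+K(x))$. Indeed, for fixed $i,j,p$ the $u$ that fail form either the empty set or a coset of a subgroup of index $p^{c_1+1-v_p(\tau_i)}>sJ|S|$. At most $sJ|S|$ such cosets cannot cover $K(x)$.

\emph{Step 3: $\cR_0$ compares the values of shallow points.} Apply Lemma~\ref{lem:centres} to $\cE$, and call the resulting multiplier $e'$. By Lemma~\ref{lem:boxes}, the $\widetilde E$ form finitely many points and finitely many boxes. Suppose $y$ is shallow in $E$, and $\widetilde E=\bigcap_pB_p(a_p,\beta_p)$ belongs to a given box. Then $e'y\in\widetilde E$ and $v_p(e'y)\le\beta_p+c_2$, for a fixed $c_2\in\N$. Fix $p\in S$.

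If $v_p(a_p)<\gamma_p$, then $v_p$ is constant on the largest member of the box. This member is $\cR_0$-definable and contains $e'y$. Otherwise
\[e'y\in A_p(U_p,\gamma_p,\delta'),\qquad\text{where }\delta'=\min(\delta_p,v_p(a_p))+c_2.\]
Here the upper bound is clear if $\beta_p\le v_p(a_p)$, and if $\beta_p>v_p(a_p)$ then $v_p(e'y)=v_p(a_p)<\delta_p$. If $\delta'=\infty$ then $a_p=0$ and $\delta_p=\infty$, so this annulus is visible by Lemma~\ref{lem:boxes}. If $\delta'<\infty$, it is visible by that lemma and Lemma~\ref{lem:visible}(2).

By Lemma~\ref{lem:visible}(3), there is thus a set $Y_p$, containing $e'y$ for every shallow $y$, such that $\res{Y_p}$ is $\cR_0$-definable. Put
\[Z=\{z\in N^n:e'L_j(z)\in Y_p\text{ for all }j\le s,\ p\in S\}.\]
Since $L_i|_pL_j$ is equivalent to $e'L_i|_pe'L_j$, the set $X\cap Z$ is $\cR_0$-definable. By \eqref{eq:majority} and Step 2, $x\in X$ if and only if there is $u\in K(x)$ such that $x+\tau_iu\in X\cap Z$ for more than half of the $i$. This defines $X$ in $\cR_0$.
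\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:when}]
Let $\cR$ be generated by the relations of $\cA$.

\emph{Sufficiency.} Let $S$ contain the primes used in $A$ and $\cA_0$. The groups $H'$ in (1) lie in a product of $|S|$ chains. So each is an intersection of at most $|S|$ sums of at most $|S|$ generators, and they form an $\cR$-definable family. By (1), the subgroups of $A$ are among the groups $\{w:ew\in e'H'\}$, where $e,e'$ range over finitely many products of primes in $S$. These are $\{0\}$-balls. Lemma~\ref{lem:boxes} shows that $A_p(U-U,\gamma,\delta)$ is visible. If $\delta<\infty$, Lemma~\ref{lem:visible}(2) shows that $A$ is visible.

Suppose $\delta=\infty$. Then the set $A$ is a coset of $H_\gamma$, so it is definable. By (2), we can write $m'a=\sum_ie_ia_i$ with $m'\ge1$, $a\in U$, $e_i\in\Z$, $a_i\in U_i$ and $A_i=A_p(U_i,\gamma_i,\infty)\in\cA$. For $\beta\ge\gamma$, consider the $x\in A$ such that
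\[m'x=\sum_ie_ib_i\quad\text{for some }b_i\in A_i\text{ with }v_p(b_i)\ge\beta+v_p(m').\]
Such $x$ exist: take $b_i$ close to $0$ at $p$, and close to $a_i$ at the other primes involved, including those dividing $m'$. By Lemma~\ref{lem:visible}(3) the condition is definable, with $\beta$ represented by an element of $H_\gamma$. Every such $x$ satisfies $x+H_\beta=U\cap B_p(0,\beta)$. So $A$ is visible by Lemma~\ref{lem:visible}(1).

\emph{Necessity.} Suppose the relation of $A$ is defined from a finite $\cA_0\subseteq\cA$. In $\Z$, for any values of the centres and radii, the relations of $\cA_0$ have bounded complexity over the lattice generated by the moduli of their subgroups. As above, this lattice is uniformly definable. So Proposition~\ref{prop:QE} and Corollary~\ref{cor:subgroups} transfer to give (1).

Suppose $\delta=\infty$ and (2) fails. Let $A_p(U_i,\gamma_i,\infty)$ list the members of $\cA_0$ of this form. By (1) there is at least one. Fix $a\in U$ and an $|N|^+$-saturated $\cN^*\succ\cN$. By elementarity, no positive multiple of $a$ lies in the group generated by the $U_i(N^*)$. So there is an additive map $\phi:N^*\to\Q$ that vanishes on these sets and has $\phi(a)=1$. Choose $\varepsilon\ne0$, divisible by all positive integers, with $v_p(\varepsilon)>\Gamma_p$. Doubling $\varepsilon$ if necessary, assume $\phi(\varepsilon)\ne-1$. Then $\sigma(x)=x+\phi(x)\varepsilon$ is an automorphism of $(N^*,+)$.

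Replace $v_p$ by $v_p\circ\sigma$, keeping the other valuations. By Fact~\ref{fact:QE}, the result is a model of $T_P$ and again an elementary extension of $\cN$. Balls with centre and radius from $\cN$ are unchanged, and so is $v_p$ on each $U_i(N^*)$. Hence the relations of $\cA_0$ are unchanged, and therefore so is that of $A$. But we can choose $x,y\in U\cap(a+U_1-U_1)$ in $N^*$ with $v_p(\varepsilon)<v_p(y)<v_p(x)$. Then $\phi(x)=\phi(y)=1$, so both have new value $v_p(\varepsilon)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
In $\Z$, the relation of an annulus with $\delta<\infty$ is definable from congruences. If $\delta=\infty$, the subgroups of the annulus are the $p^ih\Z$ for some $h\ge1$, so its relation is interdefinable with $|_p$ over $(\Z,+)$. By Theorem~\ref{thm:models}, every intermediate structure is some $\cZ_Q$. By Theorem~\ref{thm:when}(1), $\cZ_Q$ does not define $|_p$ for $p\notin Q$.
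\end{proof}

\section{There are continuum many minimal distal valuations}

Let $V=\{n_i:i\in\N\}$ have bounded ratios $d_i$. We use the following consequence of Clausen's relative quantifier elimination.

\begin{fact}[{\cite[Section 4.2]{Cl}}]\label{fact:Cl}
Every subset of the value set $\N$ that is definable in $\cZ(V)$ is definable from the usual order and the relations ``$i\le j$ and $n_j/n_i\ge k$'' and ``$i\le j$ and $k\mid n_j/n_i$'', for $k\ge1$.
\end{fact}

Say that a structure \emph{names} $B\subseteq\Q_{>0}$ if, for some integer $m\ge1$ with $mB\subseteq\N$, it defines the family $\{b\Z:b\in mB\}$. It then names every member of $\langle B\rangle$. Naming $V$ is equivalent to defining its valuation. Write $B\lesssim B'$ if finitely many dilates of $B'$ cover $B$. By Proposition~\ref{prop:QE} and Corollary~\ref{cor:subgroups},
\begin{equation}\label{eq:cover}
\text{if $\cZ(V)$ names $B$, then $B\lesssim V$.}\tag{$\dagger$}
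\end{equation}
This does not need bounded ratios. Call $V$ \emph{recurrent} if $V\lesssim B$ for every infinite $B\in\langle V\rangle$.

\begin{lem}\label{lem:recurrent}
Let $V$ be recurrent with bounded ratios. Every finite word that occurs infinitely often in $(d_i)$ occurs with bounded gaps, and the sets named by $\cZ(V)$ are exactly the members of $\langle V\rangle$.
\end{lem}
\begin{proof}
The letters of $(d_i)$ in a fixed window around $i$ can be read off from finitely many conditions $qn_i\in V$. So the set of $n_i$ at which a given word occurs, with a given offset, is in $\langle V\rangle$. If this set is infinite, recurrence gives bounded gaps.

The relations in Fact~\ref{fact:Cl} are definable in $(\N,<)$ with predicates for the letters $d_i$. This structure eliminates quantifiers after adding $0$, successor and predecessor, by an argument going back to Semenov \cite{Se}. Indeed, a quantifier that is not removed by an equation asks for an occurrence of a word in an interval. Either the word has finitely many occurrences, or it suffices to search within a bounded distance of the left endpoint. So, apart from finitely many $i$, membership of $i$ in a definable set $I$ depends only on a fixed window around $i$. Hence $\{n_i:i\in I\}\in\langle V\rangle$.

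If $B$ is named, this shows that $V\cap q^{-1}B\in\langle V\rangle$ for each $q$. By \eqref{eq:cover}, $B\in\langle V\rangle$.
\end{proof}

\begin{lem}\label{lem:chain}
Let $V$ be recurrent with bounded ratios, and let $B\in\langle V\rangle$ be infinite. Then $\langle B\rangle$ contains an infinite divisibility chain starting at $1$.
\end{lem}
\begin{proof}
Let $S$ be the set of primes dividing infinitely many $d_i$. Only finitely many primes $p\notin S$ occur in elements of $B$, and for these $v_p$ is eventually constant on each dilate of $V$. Let $e$ be the largest value that $v_p$ takes infinitely often on $B$, and let $B_e=\{b\in B:v_p(b)=e\}\in\langle V\rangle$. By recurrence, $B\subseteq QB_e$ for a finite $Q$. So $B_e$ differs by a finite set from
\[B\setminus\bigcup\{qB:q\in Q,\ v_p(q)<0\},\]
and $B_e\in\langle B\rangle$. Replacing $B$ by $B_e$ for each such $p$ in turn, we may assume that ratios of elements of $B$ involve only primes in $S$.

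Such a ratio is $qn_j/n_i$, with $q$ from a finite set. Each prime in $S$ divides $d_i$ with bounded gaps, so the ratio is an integer once $j-i$ is large. Hence only finitely many ratios $\rho$ have $\rho,\rho^{-1}\notin\N$. For such a $\rho$, some positive power of $\rho$ is not a ratio, so $B\setminus\rho B$ is infinite. This set omits the ratio $\rho$. Repeating finitely many times leaves a chain, which we dilate to start at $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
If the condition holds, then $V$ is recurrent. By Corollary~\ref{cor:infinite}, an intermediate structure other than $(\Z,+)$ names an infinite set $B$. By Lemma~\ref{lem:recurrent}, $B\in\langle V\rangle$. So $V\in\langle B\rangle$, and the structure names $V$.

Conversely, suppose $\cZ(V)$ is minimal. If $W\in\langle V\rangle$ is an infinite chain starting at $1$, then $\cZ(W)$ is an unstable reduct of $\cZ(V)$. So it names $V$, and $V\lesssim W$ by \eqref{eq:cover}. Every infinite $B\in\langle V\rangle$ contains a dilate of such a chain, namely some $B\cap qV$. Hence $V$ is recurrent.

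Now let $B\in\langle V\rangle$ be infinite, and take $W\in\langle B\rangle$ from Lemma~\ref{lem:chain}. Since $W\lesssim V\lesssim W$ and $\langle W\rangle\subseteq\langle V\rangle$, the chain $W$ has bounded ratios and is recurrent. As $\cZ(W)$ names $V$, Lemma~\ref{lem:recurrent} gives $V\in\langle W\rangle\subseteq\langle B\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Let $V=\{r^i:i\in\N\}$. Modulo finite sets, the members of $\langle V\rangle$ correspond to the finite subsets $Q$ of the group $\Q_{>0}/r^\Z$, and dilation corresponds to translation. This group is torsion-free exactly when $r$ is not a perfect power. In that case $\bigcap_{q\in Q}q^{-1}Q=\{1\}$ for every nonempty finite $Q$, so the criterion holds. Otherwise it fails for a nontrivial finite subgroup $Q$.

For $V_\theta$, put $G=\Z+\theta\Z$. Give the rational $2^i3^jq$, with $v_2(q)=v_3(q)=0$, the coordinates $(i\theta-j,q)$. A \emph{window} is a finite union of sets $[a,b)\times\{q\}$ with $a,b\in G$. Modulo finite sets, each member of $\langle V_\theta\rangle$ consists of the rationals with $i\ge0$ whose coordinates lie in a window. Dilation translates the window, and $V_\theta$ has window $[0,1)\times\{1\}$. We must recover this window from any nonempty window $W$.

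If $W$ has two second coordinates $q\ne q'$, then by density of $G$ it meets its translate by some $(g,q'/q)$. The intersection has fewer second coordinates. So we may assume there is only one, and that it is $1$. Let $a$ and $b$ be the infimum and supremum of $W$. For small positive $\epsilon\in G$,
\[W\cap(W+b-a-\epsilon)=[b-\epsilon,b).\]
The interval $[0,1)$ is a finite union of $G$-translates of this one. So $\cZ(V_\theta)$ is minimal. It is distal by \cite{Cl}, since $d_i\in\{2,6\}$. Finally, finitely many dilates of $V_\theta$ cover neither $V_{\theta'}$ for $\theta'\ne\theta$ nor the powers of a prime. The remaining assertions follow from \eqref{eq:cover}.
\end{proof}

\end{document}
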